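\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}

\title{How Far Simple Stable Voting Departs from Split Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple Stable Voting (SSV) is a recursive Condorcet method that was conjectured to elect only alternatives left undefeated by Split Cycle. Holliday, Moss\'e, Norman, Pacuit, and Wang used SAT solving to show that the conjecture holds up to 6 alternatives and fails from 7 on. We strengthen both halves of this result. First, for any number of alternatives, if $b$ defeats the SSV winner $a$, then at least 6 alternatives can be reached from $a$ along majorities larger than that of $b$ over $a$. This gives a computer-free proof of the 6-alternative theorem, and it leads to the exact maximum number of alternatives that can defeat the SSV winner, which is $n-6$ out of $n\geq 6$. Second, no approximate form of the conjecture is true. With $n$ alternatives, a fraction $1-O(1/n)$ of the voters can prefer to the SSV winner an alternative whose own losses are all negligible, and the order $1/n$ is optimal. We also prove that SSV satisfies Reversal Symmetry for any number of alternatives, and that under parallel-universe tiebreaking it refines Split Cycle exactly when there are at most 3 voters.
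\end{abstract}

\section{Introduction}

When voters rank three or more alternatives, the majority relation may contain cycles. A voting method based on head-to-head comparisons must then decide which majorities to overrule. Split Cycle (SC), due to \citet{HPa}, overrules a majority only if its margin is the smallest in some cycle. The remaining majorities are called \emph{defeats}, and the undefeated alternatives win. Ranked Pairs \citep{Tideman}, Beat Path \citep{Schulze}, River \citep{River}, and Stable Voting \citep{HPb} all select from the undefeated alternatives.

Simple Stable Voting (SSV), also from \citet{HPb}, is defined without reference to cycles. For each alternative $z$, compute recursively who would win if $z$ withdrew, and record that winner's margin against $z$. The alternative with the largest recorded margin is elected. The two methods seemed to be closely related nonetheless.

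\begin{conjecture}[\citealt{HPa}]\label{conj}
If no two margins are tied, then the SSV winner is undefeated according to Split Cycle.
\end{conjecture}

\citet{HMNPW} showed that Conjecture~\ref{conj} is true up to 6 alternatives and false for every larger number. They argued by hand up to 5 alternatives, and they obtained the case of 6 and a counterexample with 7 from a SAT solver. More recently, \citet{DPT} proved that winner determination is PSPACE-complete for both SSV and Stable Voting.

These results locate the first failure of the conjecture, but they do not say how serious a failure can be, or what remains true in large elections. In the 7-alternative counterexample, just one alternative defeats the winner. Moreover, this defeat is weaker than every edge of a certain 3-cycle, so it is always backed by fewer than two thirds of the voters. One could still hope that SSV respects every sufficiently large defeat, or at least every large defeat by an alternative that is nearly a Condorcet winner.

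In this paper, we answer these questions.
\begin{itemize}
\item \emph{A local form of the conjecture holds in elections of every size.} If $b$ defeats the SSV winner $a$, then at least 6 alternatives, counting $a$, are reachable from $a$ along majorities larger than that of $b$ over $a$ (Theorem~\ref{thm:local}). The bound is sharp, and the proof uses no computer. The maximum number of alternatives that defeat the SSV winner among $n\geq 6$ alternatives is exactly $n-6$ (Theorem~\ref{thm:count}).
\item \emph{No supermajority short of unanimity is safe.} For $n\geq 20$ and $\varepsilon>0$, SSV can elect an alternative although more than a fraction $1-7/n-\varepsilon$ of the voters prefer another alternative $d$, while no alternative is preferred to $d$ by more than a fraction $1/2+\varepsilon$. The first fraction can never exceed $1-1/n$ (Theorem~\ref{thm:main}).
\item \emph{The threshold in the number of voters is 4.} If tied margins are handled by parallel-universe tiebreaking, then SSV refines Split Cycle on all profiles with $N$ voters if and only if $N\leq 3$ (Theorem~\ref{thm:voters}).
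\end{itemize}
Along the way we prove Reversal Symmetry for SSV, which \citet{HMNPW} had verified up to 6 alternatives. We also deduce from the theorem of \citet{DPT} that recognizing the counterexamples to Conjecture~\ref{conj} is PSPACE-complete.

Two ideas come from \citet{HMNPW}. Section~\ref{sec:local} iterates the map sending an alternative to the winner in its absence, as their 5-alternative proof does. The construction in Section~\ref{sec:large} has at its center an ordering adapted from their 7-alternative counterexample.

\section{Preliminaries}\label{sec:prelim}

A \emph{profile} assigns to each voter a linear order of a finite set $X$ of alternatives. The \emph{margin} of the pair $(a,b)$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. Both methods depend only on how the margins are ordered, so we use the following notion from \citet{HMNPW}.

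\begin{definition}
An \emph{ordinal margin matrix} is a pair $\M=(X,\succ)$, where $\succ$ is a strict weak order on $X^2$ such that $(a,b)\succ(c,d)$ iff $(d,c)\succ(b,a)$. We read $\succ$ as ``is stronger than.'' If $(a,b)\succ(b,a)$, then $a$ \emph{beats} $b$, and the pair $(a,b)$ is an \emph{edge}, written $a\to b$. The matrix is \emph{linear} if $\succ$ linearly orders the pairs of distinct alternatives. A \emph{linearization} of $\M$ is a linear matrix on $X$ whose order extends $\succ$.
\end{definition}

Ordering pairs by margin turns each profile into an ordinal margin matrix. Conversely, every ordinal margin matrix arises from a profile; \citet{HMNPW} derive this from the theorem of \citet{Debord}. A profile has \emph{no tied margins} if its matrix is linear. A linear matrix is specified by a tournament together with a ranking of its edges.

Unless we say otherwise, matrices are linear, and subsets of $X$ carry the restricted order. We write $S-z$ for $S\setminus\{z\}$.

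\begin{definition}
For $a,b\in S\subseteq X$, we say that $b$ \emph{defeats} $a$ in $S$ if $b\to a$ is an edge that is not a weakest edge of any cycle in $S$. The \emph{SC winners} are the alternatives that are undefeated in $X$.
\end{definition}

\begin{definition}
The \emph{SSV winner} $w(S)$ of a nonempty set $S\subseteq X$ is defined recursively. Put $w(\{a\})=a$. If $|S|\geq 2$, the \emph{witness} of $S$ is the $z\in S$ for which the pair $(w(S-z),z)$ is strongest, and $w(S)=w(S-z)$ for this $z$.
\end{definition}

Our basic tool examines the moment at which the winner gets rid of an alternative that beats it. The inequality is the one used by \citet{HMNPW} at the top level of the recursion.

\begin{lemma}\label{lem:stage}
Suppose $a=w(S)$ and $b\in S$ beats $a$. Then there is a set $T$ with $\{a,b\}\subseteq T\subseteq S$ such that $w(T)=w(T-b)=a$ and, for every $x\in T-b$, the pair $(x,w(T-x))$ is an edge stronger than $b\to a$.
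\end{lemma}

\begin{proof}
Starting from $S$, repeatedly delete the witness of the current set. The winner remains $a$, and the process ends at $\{a\}$. Let $T$ be the set whose witness is $b$. For $x\in T-b$ we have $(a,b)\succ(w(T-x),x)$, which is equivalent to $(x,w(T-x))\succ(b,a)$.
\end{proof}

\begin{corollary}\label{cor:walk}
Suppose $a=w(S)$ and $b\in S$ beats $a$. Then:
\begin{enumerate}
\item[(i)] some edge leaving $a$ in $S$ is stronger than $b\to a$;
\item[(ii)] there is an infinite walk in $S$ that starts at $a$ and uses only edges at least as strong as $b\to a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $x=a$ in Lemma~\ref{lem:stage} for (i), and iterate $x\mapsto w(T-x)$ for (ii).
\end{proof}

Part (i) already settles Reversal Symmetry \citep{Saari} for any number of alternatives.

\begin{proposition}
If $|X|\geq 2$, then the SSV winners of the linear matrices $(X,\succ)$ and $(X,\succ^{-1})$ are different.
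\end{proposition}

\begin{proof}
By Corollary~\ref{cor:walk}(i), the strongest edge incident to the SSV winner points away from it. Passing to $\succ^{-1}$ reverses every edge and preserves the ranking of the edges. Hence no alternative has this property in both matrices.
\end{proof}

We will also need to replace an alternative by several copies. Let $\M=(X,\succ)$ and $\M'=((X-x)\cup Y,\succ')$, where $Y$ is a nonempty set of new alternatives. Let $\pi$ map $Y$ to $x$ and fix everything else. We say that $\M'$ \emph{substitutes $Y$ for $x$} if
\[(\pi u,\pi v)\succ(\pi u',\pi v')\quad\text{implies}\quad (u,v)\succ'(u',v')\]
whenever $\pi u\neq\pi v$ and $\pi u'\neq \pi v'$. The edges inside $Y$ may have any directions and strengths.

The next lemma is a version for SSV of independence of clones \citep{Tideman} and composition consistency \citep{LLL}. Its proof is in Appendix~\ref{app:sub}.

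\begin{lemma}\label{lem:sub}
Suppose $\M'$ substitutes $Y$ for $x$ in $\M$. If the SSV winner of $\M$ is not $x$, then it is also the SSV winner of $\M'$. If it is $x$, then the SSV winner of $\M'$ is the SSV winner of $Y$.
\end{lemma}

\section{Proof of a Local Form of the Conjecture}\label{sec:local}

For an edge $b\to a$ in $S$, let $R_S(b,a)$ be the set of alternatives reachable from $a$ within $S$ along edges stronger than $b\to a$, including $a$ itself. Thus $b$ defeats $a$ in $S$ iff $b\notin R_S(b,a)$.

\begin{theorem}\label{thm:local}
If $b$ defeats the SSV winner $a$ of $S$, then $|R_S(b,a)|\geq 6$.
\end{theorem}

\begin{proof}
Suppose not, and take a counterexample $T,a,b$ with $|T|$ minimal. Passing to a subset containing $a$ and $b$ can only shrink the reachable set. So the set given by Lemma~\ref{lem:stage} is $T$ itself.

Write $R=R_T(b,a)$ and $\varphi(x)=w(T-x)$. Call an edge \emph{heavy} if it is stronger than $b\to a$. Then $|R|\leq 5$, $b\notin R$, and $\varphi(b)=a$. Every heavy edge leaving a member of $R$ ends in $R$, and $x\to\varphi(x)$ is heavy for each $x\in R$. Minimality has two consequences.
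\begin{enumerate}
\item[(A)] $\varphi(x)\neq a$ for all $x\in R$.
\item[(B)] If $U\subsetneq T$ and $v=w(U)\in R$, then every heavy edge $z\to v$ with $z\in U$ is the weakest edge of a cycle in $U\cap R$.
\end{enumerate}
If (A) failed, $T-x$ would be a smaller counterexample. For (B), the set $R_U(z,v)$ is contained in $R$, so it has at most 5 members and must therefore contain $z$.

By (A), $\varphi$ has a cycle $C\subseteq R-a$. Since $C$ is a cycle of edges, $|C|\geq 3$. Each $c\in C$ wins $T-c^-$, where $c^-$ is its predecessor on $C$. So (B) gives:
\begin{enumerate}
\item[(C)] Every heavy edge $z\to c$ with $z\notin C$ and $c\in C$ is the weakest edge of a cycle in $R-c^-$.
\end{enumerate}

\emph{Step 1: the set $R$.} By Corollary~\ref{cor:walk}(i), the strongest edge incident to $a$ has the form $a\to y$, and it is heavy. It is not the weakest edge of any cycle, so $y\notin C$ by (C). Hence $R=\{a,y\}\cup C$ and $|C|=3$. By (B) we also have:
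\begin{enumerate}
\item[(D)] $y$ wins no proper subset of $T$ that contains $a$.
\end{enumerate}

\emph{Step 2: the edges at $y$.} Let $y\to c_1$ be the strongest edge leaving $y$. It is heavy because $y\to\varphi(y)$ is, so $c_1\in C$. Put $c_2=\varphi(c_1)$ and $c_3=\varphi(c_2)$.

We claim that $y\to c_1$ is stronger than every heavy edge into $a$. Suppose there is such an edge, and let $u\to a$ be the strongest. By (C), each heavy edge from $a$ to $C$ is weaker than some heavy edge into $a$. Thus
\begin{equation}\label{eq:only}
\text{$a\to y$ is the only edge leaving $a$ that is stronger than $u\to a$.}
\end{equation}
By (B) for $U=T-b$, there is a path from $a$ to $u$ whose edges are stronger than $u\to a$. It starts with $a\to y$. Since $u\neq y$, it continues with an edge leaving $y$, which proves the claim.

By (C), $y\to c_1$ is the weakest edge of a cycle in $R-c_3$. By the claim this cycle avoids $a$, so it is $y\to c_1\to c_2\to y$. Therefore $c_1\to c_2$ and $c_2\to y$ are stronger than every edge leaving $y$. Corollary~\ref{cor:walk}(i) now gives:
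\begin{enumerate}
\item[(E)] $y$ wins no subset of $T$ that contains $c_2$.
\end{enumerate}

\emph{Step 3: the edges into $a$.} By (E), $\varphi(a)\neq y$, so $\varphi(a)\in C$. By (C), there is then a heavy edge into $a$. Let $u\to a$ again be the strongest one. We show that $u=c_1$.

Apply Lemma~\ref{lem:stage} to $T-b$ and the edge $u\to a$, obtaining a set $T'$. By \eqref{eq:only}, $w(T'-a)=y$, so $c_2\notin T'$ by (E). The edge $y\to w(T'-y)$ is stronger than $u\to a$, and it ends at $c_1$ or $c_3$.

Suppose it ends at $c_3$. By (C), it is the weakest edge of a cycle in $\{a,y,c_1,c_3\}$. That cycle can enter $y$ only from $a$, so it contains an edge into $a$ stronger than $u\to a$, which is impossible.

Hence $c_1\in T'$. If $c_1\neq u$, then $c_1$ has an edge stronger than $u\to a$ to a member of $T'\cap R$. This member is not $y$ or $c_3$, which beat $c_1$. It is not $a$, by the choice of $u$, and it is not $c_2\notin T'$. So $u=c_1$.

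We now know that $R$ contains the edges
\[a\to y,\qquad y\to c_1,\qquad c_1\to a,\qquad c_2\to y,\qquad c_1\to c_2\to c_3\to c_1,\]
that $c_1\to a$ is the strongest heavy edge into $a$, and that
\begin{equation}\label{eq:order}
(c_1,c_2)\succ(y,c_1)\succ(c_1,a).
\end{equation}
It follows that $\varphi(a)\in\{c_2,c_3\}$ and $\varphi(y)\in\{c_1,c_3\}$.

\emph{Case 1: $\varphi(a)=c_2$.} By (B), $c_1\to c_2$ is the weakest edge of a cycle in $R-a$. This edge is stronger than every edge leaving $y$, so the cycle is $C$. By \eqref{eq:order}, the edges $c_2\to c_3$ and $c_3\to c_1$ are then stronger than every edge into $a$. Every cycle in $R-y$ either is $C$ or passes through $a$, so neither of these two edges is the weakest edge of such a cycle. By (B), neither $c_3$ nor $c_1$ wins $T-y$, a contradiction.

\emph{Case 2: $\varphi(a)=c_3$.} Now $a\to c_3$ is heavy, and the only members of $R$ that $c_3$ can beat are $c_1$ and $y$. The alternative $c_3$ wins both $T-a$ and $T-c_2$.

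Apply Lemma~\ref{lem:stage} to $T-a$ with the edge $c_2\to c_3$, and to $T-c_2$ with the edge $a\to c_3$. For each resulting set $T'$, we have $w(T'-c_3)\neq y$, by (E) and (D) respectively. Hence $w(T'-c_3)=c_1$ both times, and $c_3\to c_1$ is stronger than both $c_2\to c_3$ and $a\to c_3$. So $c_3\to c_1$ is not the weakest edge of any cycle in $R-y$, and $\varphi(y)\neq c_1$ by (B).

Thus $\varphi(y)=c_3$, and $y\to c_3$ is heavy. Apply Lemma~\ref{lem:stage} to $T-c_2$ with this edge, obtaining a set $T'$ that contains $y$. The only member of $R$ that $c_3$ beats is $c_1$, so $w(T'-c_3)=c_1$. By (B), $y\to c_1$ is the weakest edge of a cycle in $\{a,y,c_1\}$. The only such cycle contains $c_1\to a$, which contradicts \eqref{eq:order}.
\end{proof}

Since $b\notin R_S(b,a)$, Theorem~\ref{thm:local} implies Conjecture~\ref{conj} up to 6 alternatives. The constant is sharp by the following published result.

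\begin{fact}[\citealt{HMNPW}, Figure 4]\label{fact:seven}
There is a linear matrix $\mathcal{K}$ with 7 alternatives whose SSV winner is defeated.\footnote{In that figure the winner is $a$. With the edge labels shown there, the alternative that defeats it is $d$, although the accompanying text names $b$: the edge $d\to a$ has rank 9, and the edges into $d$ have ranks 4 and 8.}
\end{fact}

Our next theorem determines the number of defeaters for every size of election.

\begin{theorem}\label{thm:count}
Over all linear matrices with $n$ alternatives, the maximum number of alternatives that defeat the SSV winner is $\max(0,n-6)$.
\end{theorem}

\begin{proof}
Suppose the SSV winner $a$ is defeated, and let $b\to a$ be its strongest defeat. No member $z$ of $R_X(b,a)$ defeats $a$, since otherwise the path from $a$ to $z$ would have all its edges stronger than the defeat $z\to a$. By Theorem~\ref{thm:local}, at most $n-6$ alternatives defeat $a$.

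For $n\geq 7$, let $d$ defeat the SSV winner $a$ in $\mathcal{K}$, and substitute a set $Y$ of $n-6$ alternatives for $d$. By Lemma~\ref{lem:sub}, $a$ still wins. Suppose some $y\in Y$ does not defeat $a$. Then a simple path leads from $a$ to $y$ along edges stronger than $y\to a$. Cut this path at its first member of $Y$ and apply $\pi$. The result is a path from $a$ to $d$ in $\mathcal{K}$ with edges stronger than $d\to a$, a contradiction.
\end{proof}

Theorem~\ref{thm:local} gives a necessary condition for a counterexample. An efficiently checkable condition that is also sufficient would imply $\mathrm{P}=\mathrm{PSPACE}$.

\begin{proposition}
Deciding whether the SSV winner of a linear matrix is an SC winner is PSPACE-complete.
\end{proposition}

\begin{proof}
\citet{DPT} prove that it is PSPACE-complete to decide, given a linear matrix $\M$ and an alternative $c$, whether $c$ is the SSV winner. This gives membership in PSPACE.

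For hardness, substitute $\mathcal{K}$ for $c$ in $\M$, with the edges of $\mathcal{K}$ strongest, to obtain $\M_1$. Take a 3-cycle $x\to y\to z\to x$ whose weakest edge is $z\to x$, so that its SSV winner is $x$. Substitute $\M_1$ for $x$, ranking the edges of $\mathcal{K}$ first, the edges incident to $y$ or $z$ next, and the other edges of $\M_1$ last.

If $c$ wins $\M$, then by Lemma~\ref{lem:sub} the new winner is the winner of $\mathcal{K}$, and it is still defeated. If $v\neq c$ wins $\M$, then $v$ is the new winner. The edge $z\to v$ is weakest in the cycle $v\to y\to z\to v$, and any other edge $u\to v$ is weakest in $v\to y\to z\to u\to v$. So $v$ is undefeated.
\end{proof}

\section{Near-Unanimous Counterexamples}\label{sec:large}

In this section we construct, for each $N\geq 4$, a profile $\PP_N$ with $N$ voters and a linearization $\M_N$ of its matrix. All voters but one will prefer an alternative $d$ to the SSV winner of $\M_N$, while $d$ will have no loss by a margin greater than 1.

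Lemma~\ref{lem:stage} shows what this requires. At the stage where $d$ is the witness, deleting any other alternative $x$ must produce a winner that $x$ beats almost unanimously. We arrange this with four long chains of alternatives, and we show that SSV on the chains reduces to a small recursion on six symbols.

\subsection{The Profile}

Put $k=\lfloor N/2\rfloor$, $r=\lceil N/2\rceil$, and $\delta=r-k\in\{0,1\}$. The $4N+r+2$ alternatives, shown in Figure~\ref{fig:chains}, are as follows.
\begin{itemize}
\item For each $x\in\{a,g,b,f\}$ there is a \emph{chain} $x_1,\dots,x_N$. Chain $a$ is extended backwards by $r-1$ further alternatives, so that it reads $h_1,\dots,h_r,a_2,\dots,a_N$, where $h_r=a_1$.
\item There are two \emph{connectors} $c$ and $e$, and one more alternative $d$.
\end{itemize}
The \emph{type} of a chain member is the name of its chain. Each of $c,e,d$ is its own type. We divide the alternatives other than $d$ into layers:
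\[L_1=\{h_1,\dots,h_r,g_1,b_1,f_1,c,e\},\qquad L_i=\{a_i,g_i,b_i,f_i\}\quad(2\leq i\leq N).\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,xscale=1.45,yscale=.85]
\foreach \x/\y in {a/3,g/2,b/1,f/0}{
  \node (\x1) at (0,\y) {$\x_1$};
  \node (\x2) at (1,\y) {$\x_2$};
  \node (\x3) at (2,\y) {$\cdots$};
  \node (\x4) at (3,\y) {$\x_N$};
  \draw[->,thick] (\x1)--(\x2);
  \draw[->,thick] (\x2)--(\x3);
  \draw[->,thick] (\x3)--(\x4);
  \draw[->] (\x4)--(3.8,\y);
}
\node[draw,minimum height=3cm] at (4.5,1.5) {all of $L_1$};
\node (d) at (-3,3) {$d$};
\node (h) at (-2,3) {$h_1$};
\node (hh) at (-1,3) {$\cdots$};
\node (c) at (-1.2,1) {$c$};
\node (e) at (-1.2,0) {$e$};
\draw[->,dashed] (d)--(h);
\draw[->,thick] (h)--(hh);
\draw[->,thick] (hh)--(a1);
\draw[->] (c)--(b1); \draw[->] (c)--(f1);
\draw[->] (e)--(b1); \draw[->] (e)--(f1);
\end{tikzpicture}
\caption{Links (thick), junction edges (thin), and the defeat that SSV overrules (dashed). Each arrow is opposed by exactly one voter.}\label{fig:chains}
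\end{figure}

The ballots are built in three steps.
\begin{enumerate}
\item Voter $i$ ranks the layers in the order $L_i,\dots,L_N,L_1,\dots,L_{i-1}$.
\item Within each layer other than $L_1$, voters $1,\dots,r$ use alphabetical order and the remaining voters use its reverse. Within $L_1$ the orders, from best to worst, are
\[
\begin{array}{ll}
\text{voter }1: & h_1,\dots,h_r,\ g_1,\ b_1,\ f_1,\ c,\ e;\\
\text{voters }2,\dots,r: & h_1,\dots,h_r,\ g_1,\ c,\ e,\ b_1,\ f_1;\\
\text{voters }r+1,\dots,N:\quad & e,\ c,\ f_1,\ b_1,\ g_1,\ h_1,\dots,h_r.
\end{array}
\]
\item Voters $1,\dots,k$ put $d$ first. For $1\leq j\leq r$, voter $k+j$ moves $h_1,\dots,h_{j-1}$ to the bottom, keeping their order, and puts $d$ directly above them. In particular, voter $k+1$ puts $d$ last.
\end{enumerate}

Three families of pairs will be important. \emph{Links} go from a chain member to the next member of the same chain. \emph{Junction edges} go from each $x_N$ to each member of $L_1$, and from each connector to $b_1$ and $f_1$. \emph{Cross edges} go from $x_i$ to $y_{i+1}$, where $x\neq y$ and $1\leq i<N$.

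\begin{fact}\label{fact:margins}
In $\PP_N$:
\begin{enumerate}
\item[(i)] the links, the junction edges, the cross edges, and $(d,h_1)$ have margin $N-2$;
\item[(ii)] the margin of $(d,h_j)$ is positive for $j<r$, and $(v,d)$ has margin $\delta$ for every $v\notin\{d,h_1,\dots,h_{r-1}\}$;
\item[(iii)] the pairs $(g_1,t)$ and $(h_j,t)$ for $t\in\{c,e\}$, and the pair $(c,e)$, have margin $\delta$;
\item[(iv)] no margin exceeds $N-2$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), the only voter opposing $(x_i,y_{i+1})$ is $i+1$, and the only voter opposing $(h_j,h_{j+1})$ is $k+j+1$. The only voter opposing a junction edge is $1$, and the only voter opposing $(d,h_1)$ is $k+1$.

For (ii), the voters who prefer $h_j$ to $d$ are $k+1,\dots,k+j$. Any other $v$ is preferred to $d$ by exactly the voters $k+1,\dots,N$. The pairs in (iii) are supported by exactly the voters $1,\dots,r$.

For (iv), we check that the voters disagree on every pair. Voters $1$ and $k+1$ disagree on pairs involving $d$. Voters $i$ and $j$ disagree on pairs from different layers $L_i$ and $L_j$. Voters $1$ and $k+i+1$ disagree on $h_i,h_j$ for $i<j$. Voters $1$ and $N$ disagree on all other pairs within a layer.
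\end{proof}

\subsection{The Linearization}

We obtain $\M_N$ by breaking ties between margins as follows.

Among the pairs of margin $N-2$, the links come first, then the junction edges, then the cross edges, and then the rest. A junction edge from an alternative of type $x$ to one of type $y$ is stronger when the entry $\kappa(x,y)$ of Table~\ref{tab:cost} is larger. A cross edge is stronger when it leaves a layer of smaller index.

Among the pairs of margin $\delta$, the pairs $(v,d)$ come first, then the pairs $(g_1,t)$, then the pairs $(h_j,t)$, and then $(c,e)$, where $t$ ranges over the connectors. If $\delta=0$, this makes all these pairs edges. Reversed pairs are ordered by skew-symmetry, and remaining ties are broken arbitrarily.

Thus the links, junction edges, and cross edges are, in this order, the strongest edges of $\M_N$. Also, $d$ beats only $h_1,\dots,h_{r-1}$.

\begin{table}[ht]
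\centering
\begin{tabular}{c|cccccc}
$x\backslash y$ & $a$ & $g$ & $c$ & $e$ & $b$ & $f$\\ \hline
$a$ & 5 & 15 & 19 & 28 & 12 & 14\\
$g$ & 16 & 5 & 24 & 29 & 9 & 8\\
$c$ & 2 & 1 & -- & 4 & 22 & 26\\
$e$ & 2 & 1 & 3 & -- & 21 & 27\\
$b$ & 20 & 23 & 10 & 11 & 5 & 13\\
$f$ & 17 & 25 & 7 & 6 & 18 & 5
\end{tabular}
\caption{The costs $\kappa(x,y)$. The entries above 5 are ordered like the corresponding pairs in the 7-alternative counterexample of \citet{HMNPW}.}\label{tab:cost}
\end{table}

Let $Z=\{a,g,c,e,b,f\}$. The \emph{exit} of $x\in Z$ is $x_N$ if $x$ is a chain, and $x$ itself if it is a connector. If $v\in L_1$ has type $y$ and $z$ is the exit of $x\neq y$, we give the pair $(v,z)$ the \emph{cost} $\kappa(x,y)$. Then
\begin{equation}\label{eq:cost}
\text{of two such pairs, the one with smaller cost is stronger.}
\end{equation}
Indeed, the costs $1,2,3,4$ belong to $(g_1,t)$, $(h_j,t)$, $(c,e)$, $(e,c)$ respectively, and all larger costs belong to reversed junction edges.

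\subsection{A Recursion on Six Symbols}

For each $S\subseteq Z$ containing at least one chain, we define $G(S)\in S$. If $S$ contains exactly one chain, $G(S)$ is given by the first four rows of Table~\ref{tab:G}. Otherwise, $G(S)=G(S-x)$ for an $x\in S$ that minimizes $\kappa(x,G(S-x))$. Equal off-diagonal costs lie in the same column of Table~\ref{tab:cost}, so $G$ is well defined.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{4}{c}{connectors in $S$}\\
chains in $S$ & none & $c$ & $e$ & $c,e$\\ \midrule
$a$ & $a$ & $a$ & $a$ & $a$\\
$g$ & $g$ & $g$ & $g$ & $g$\\
$b$ & $b$ & $c$ & $e$ & $c$\\
$f$ & $f$ & $c$ & $e$ & $c$\\ \midrule
$a,g$ & $g$ (15) & $g$ (1) & $g$ (1) & $g$ (1)\\
$a,b$ & $b$ (12) & $c$ (19) & $a$ (20) & $a$ (2)\\
$a,f$ & $f$ (14) & $a$ (17) & $a$ (17) & $a$ (2)\\
$g,b$ & $b$ (9) & $b$ (22) & $b$ (21) & $b$ (21)\\
$g,f$ & $f$ (8) & $c$ (24) & $g$ (25) & $g$ (1)\\
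$b,f$ & $f$ (13) & $c$ (7) & $e$ (6) & $c$ (3)\\ \midrule
$a,g,b$ & $b$ (9) & $b$ (12) & $b$ (12) & $b$ (12)\\
$a,g,f$ & $f$ (8) & $a$ (16) & $g$ (15) & $g$ (1)\\
$a,b,f$ & $f$ (13) & $c$ (7) & $a$ (17) & $a$ (2)\\
$g,b,f$ & $f$ (8) & $c$ (10) & $b$ (18) & $c$ (3)\\ \midrule
$a,g,b,f$ & $f$ (8) & $b$ (18) & $b$ (12) & $a$ (16)\\
\bottomrule
\end{tabular}
\caption{The values $G(S)$, with the minimum cost in parentheses.}\label{tab:G}
\end{table}

Each later entry of Table~\ref{tab:G} is found by comparing at most six costs. For the last entry, deleting $a,g,b,f,c,e$ from $Z$ gives $c,a,g,b,b,b$, at costs $19,16,23,18,22,21$. We will use the following values.

\begin{fact}\label{fact:G}
We have $G(Z)=a$ and $G(Z-c)=G(Z-e)=b$. We have $G(Z-x)\neq a$ for $x\in\{a,b,f\}$. Finally, $G(Z\setminus\{g,e\})=c$.
\end{fact}

\subsection{Reducing SSV to the Recursion}

Let $U$ be a set of alternatives of $\M_N$. A chain $x$ is \emph{live} in $U$ if $x_N\in U$, and \emph{intact} if $x_1,\dots,x_N\in U$. We call $U$ \emph{broken} if some live chain is not intact. We call $U$ \emph{regular} if it is not broken and has a live chain.

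For a regular set $U$, we use three further terms.
\begin{itemize}
\item The \emph{skeleton} $\sigma(U)\subseteq Z$ consists of the live chains and the connectors in $U$.
\item The \emph{front} of a live chain is the first member of its longest final segment contained in $U$. Every front lies in $L_1$.
\item A member of $U$ is \emph{idle} if it lies on a chain that is not live, or if it is one of $h_1,\dots,h_{r-1}$. Deleting an idle alternative leaves a regular set with the same skeleton.
\end{itemize}

\begin{lemma}\label{lem:broken}
The SSV winner of a broken set is not in $L_1\cup\{d\}$.
\end{lemma}

\begin{proof}
Let $U$ be a minimal counterexample, with winner $v$ and with a chain $x$ that is live but not intact. Since $x_N$ beats $v$, Lemma~\ref{lem:stage} gives a set $T\subseteq U$ for the edge $x_N\to v$. For every $z\in T-x_N$, the set $T-z$ is broken. By minimality, $w(T-z)\notin L_1\cup\{d\}$.

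If $v=d$, this is impossible, because $d$ beats $w(T-d)$ and beats only members of $L_1$.

If $v\in L_1$, each edge $z\to w(T-z)$ with $z\neq x_N$ is stronger than a junction edge and does not end in $L_1$. It is therefore a link. Following these links from $v$, we must eventually reach $x_N$. As $v\in L_1$, the links pass through all of $x_1,\dots,x_N$. So $x$ is intact, a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $U$ be regular. Then $w(U)$ is a front, a connector, or $d$. The witness of $U$ is an idle alternative, the exit of a member of $\sigma(U)$, or $d$.
\end{lemma}

\begin{proof}
Let $v\in U$ be a chain member that is not a front. We exhibit an edge into $v$ for which the walk required by Corollary~\ref{cor:walk}(ii) does not exist.

If the predecessor of $v$ on its chain is in $U$, take the link into $v$. Only links are at least as strong, and they form no cycle.

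Otherwise, some later member of the chain of $v$ is missing from $U$. Let $y$ be a live chain. If $v\in L_1$, take the junction edge $y_N\to v$. If $v\in L_i$ with $i\geq2$, then the chain of $v$ is not live, and we take the cross edge $y_{i-1}\to v$. In both cases, a walk from $v$ along edges at least as strong can use only links. It stops before the missing member.

This proves the first claim, so $w(U)\in L_1\cup\{d\}$. Deleting $x_i$, where $x$ is live and $i<N$, produces a broken set. By Lemma~\ref{lem:broken}, such an $x_i$ is not the witness.
\end{proof}

We first determine the winner when $d$ is absent.

\begin{lemma}\label{lem:nod}
If $U$ is regular and $d\notin U$, then $w(U)$ has type $G(\sigma(U))$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. If the witness is idle, the inductive hypothesis applies directly. By Lemma~\ref{lem:regular}, we may thus assume that the witness is an exit. Put $S=\sigma(U)$.

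Suppose $S$ contains at least two chains. For each $x\in S$ with exit $z$, the set $U-z$ is regular with skeleton $S-x$. Its winner lies in $L_1$ and has type $G(S-x)$. So the pair $(w(U-z),z)$ has cost $\kappa(x,G(S-x))$. By \eqref{eq:cost}, the witness minimizes this cost, as required.

Now suppose $x$ is the only live chain. If $U$ has no connector, the front of $x$ wins by Lemma~\ref{lem:regular}. So let $t\in U$ be a connector.

If $x\in\{a,g\}$, consider the junction edge $x_N\to t$. A walk from $t$ along edges at least as strong must enter chain $b$ or chain $f$. Neither is live, so the walk is finite. By Corollary~\ref{cor:walk}(ii), no connector wins, and the front of $x$ does.

If $x\in\{b,f\}$, consider the junction edge $t\to x_1$, which has $\kappa(t,x)\geq21$. A walk from $x_1$ along edges at least as strong follows links up to $x_N$. By Table~\ref{tab:cost}, it can continue only into chain $g$, which is not live. Hence $x_1$ does not win, and a connector does. This settles the case of one connector. If both are present, then $w(U-e)=c$ by induction. The pair $(c,e)$ is stronger than $(e,c)$, $(c,x_N)$, and $(e,x_N)$, so the witness is $e$ and the winner is $c$.
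\end{proof}

Adding $d$ threatens only the sets won by chain $a$. The next lemma shows that chain $a$ still wins when the skeleton is all of $Z$.

\begin{lemma}\label{lem:d}
Let $U$ be regular with $d\in U$, and put $S=\sigma(U)$.
\begin{enumerate}
\item[(i)] If $G(S)\neq a$, then $w(U)$ has type $G(S)$.
\item[(ii)] If $S=Z-g$, then $w(U)\neq d$.
\item[(iii)] If $S=Z$, then $w(U)$ is the front of chain $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the parts in order, each by induction on $|U|$. If the witness is idle, the inductive hypothesis applies, together with Lemma~\ref{lem:regular} in part (iii). So we assume that the witness is an exit or $d$.

(i) By Lemma~\ref{lem:nod}, $v=w(U-d)$ has type $G(S)\neq a$. Hence $v\to d$ is an edge. Let $z$ be an exit, and recall that $w(U)\in L_1\cup\{d\}$. The pair $(w(U),z)$ is either a reversed edge or one of $(g_1,t)$, $(h_j,t)$, $(c,e)$ with $t$ a connector. All of these are weaker than $(v,d)$. So the witness is $d$, and $w(U)=v$.

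(ii) By (i) and Fact~\ref{fact:G}, $w(U-e)=c$. If $d$ won $U$, the witness would be an exit $z$. But $z$ beats $d$, so $(d,z)$ is weaker than the edge $(c,e)$, a contradiction.

(iii) We claim that $z\to w(U-z)$ is a junction edge for every exit $z$. If $z$ is a connector, then $w(U-z)=b_1$ by (i) and Fact~\ref{fact:G}. If $z=x_N$, then $w(U-z)\neq d$, by (i) and Fact~\ref{fact:G} for $x\in\{a,b,f\}$ and by (ii) for $x=g$. So $w(U-z)\in L_1$ by Lemma~\ref{lem:regular}, which proves the claim.

By Lemmas~\ref{lem:regular} and~\ref{lem:nod}, $w(U-d)$ is the front $h_j$ of chain $a$. The pair $(d,h_j)$ is weaker than every junction edge. Hence $(h_j,d)$ is stronger than $(w(U-z),z)$ for every exit $z$. So the witness is $d$, and $w(U)=h_j$.
\end{proof}

The set of all alternatives is regular with skeleton $Z$, so we obtain the following.

\begin{proposition}\label{prop:winner}
The SSV winner of $\M_N$ is $h_1$.
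\end{proposition}

\subsection{Results}

It remains to remove the tied margins from $\PP_N$ and to allow any number of alternatives.

\begin{theorem}\label{thm:main}
For every $n\geq 20$ and $\varepsilon>0$, there is a profile with $n$ alternatives and no tied margins, containing an alternative $d$, such that:
\begin{enumerate}
\item[(i)] more than a fraction $1-7/n-\varepsilon$ of the voters prefer $d$ to the SSV winner;
\item[(ii)] no alternative is preferred to $d$ by more than a fraction $1/2+\varepsilon$ of the voters.
\end{enumerate}
Conversely, in a profile with $n$ alternatives and no tied margins, no alternative is preferred to the SSV winner by more than a fraction $1-1/n$ of the voters.
\end{theorem}

\begin{proof}
Let $N$ be the largest even integer with $9N/2+2\leq n$. Then $N\geq 4$ and $n\leq 9N/2+10\leq 7N$. The profile $\PP_N$ has $9N/2+2$ alternatives, and $\delta=0$.

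Bring the number of alternatives up to $n$ by replacing $d$ on every ballot with a block of copies in a fixed order. Keep the name $d$ for the first copy, and call the resulting profile $\PP$. Rank the edges inside the block first, and rank all other pairs according to their images in $\M_N$. This gives a linearization $\M$ of the matrix of $\PP$ that substitutes the block for $d$ in $\M_N$. By Lemma~\ref{lem:sub} and Proposition~\ref{prop:winner}, its SSV winner is $h_1$.

Let $\mathbf{Q}$ be any profile whose matrix is $\M$. Form a profile from $q$ copies of $\PP$ and one copy of $\mathbf{Q}$. For large $q$, pairs with different margins in $\PP$ keep their order, and pairs tied in $\PP$ are ordered by $\mathbf{Q}$. So the new profile has matrix $\M$. In particular, it has no tied margins and its SSV winner is $h_1$.

As $q\to\infty$, the fraction of voters preferring $d$ to $h_1$ tends to $1-1/N\geq 1-7/n$. Since $d$ has no loss in $\PP$, its losses in the new profile are bounded by the number of voters in $\mathbf{Q}$, independently of $q$. This gives (i) and (ii).

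For the converse, suppose a fraction $p>1/2$ of the voters prefer some alternative to the SSV winner. By Corollary~\ref{cor:walk}(ii), there is a cycle of length $\ell\leq n$ in which every edge is supported by at least a fraction $p$. Every voter opposes some edge of the cycle. Hence $\ell(1-p)\geq 1$, and $p\leq 1-1/n$.
\end{proof}

For small $\varepsilon$, the edge from $d$ to the SSV winner is stronger than every edge into $d$, so it is a defeat. Thus the largest majority behind a defeat that SSV can overrule with $n$ alternatives is $1-\Theta(1/n)$. The construction also shows that no condition of the form ``the margin of the defeat exceeds the bottleneck of every returning path by a fraction $\gamma$ of the electorate,'' with $\gamma<1$ fixed, forces SSV to respect the defeat.

\section{Conclusion and Future Directions}

Theorems~\ref{thm:local} and~\ref{thm:count} show what survives of Conjecture~\ref{conj} in large elections: overruling a defeat always requires six alternatives reachable along stronger majorities. Theorem~\ref{thm:main} shows that the size of a defeat, short of unanimity, offers no protection. Stable Voting never elects a defeated alternative, so its Split Cycle proviso can make a very large difference to the outcome.

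We leave two questions open. The first is the best constant in Theorem~\ref{thm:main}, which our bounds place between 1 and 7. The second concerns the number 6 in Theorem~\ref{thm:local}. In both $\mathcal{K}$ and $\M_N$, the edges stronger than the overruled defeat contain two vertex-disjoint cycles reachable from the winner. We do not know whether this is always so. If it is, Theorem~\ref{thm:local} would follow because each cycle has at least three members.

\appendix

\section{Proof of Lemma~\ref{lem:sub}}\label{app:sub}

\begin{proof}
Write $w$ and $w'$ for SSV winners in $\M$ and $\M'$. We prove by induction on $|S|$ that every nonempty set $S$ of alternatives of $\M'$ satisfies:
\begin{enumerate}
\item[(a)] $\pi(w'(S))=w(\pi S)$;
\item[(b)] if $w(\pi S)=x$, then $w'(S)=w'(S\cap Y)$.
\end{enumerate}
Both claims are clear if $S\subseteq Y$. They are also clear if $|S\cap Y|\leq1$, since then $\pi$ is an isomorphism from $S$ to $\pi S$. In the remaining case, $\pi(S-y)=\pi S$ for every $y\in S\cap Y$. Let $z$ be the witness of $S$, and put $v=w(\pi S)$.

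If $z\in Y$, then (a) follows from the inductive hypothesis. Suppose $z\notin Y$. By induction, for each $z'\in S\setminus Y$ the pair $(w'(S-z'),z')$ has image $(w(\pi S-z'),z')$. The strongest of these images is therefore the one for $z$, and the witness of $\pi S$ is $z$ or $x$. If it were $x$, then $v\neq x$ and $(v,x)\succ(w(\pi S-z),z)$. For any $y\in S\cap Y$, the pair $(w'(S-y),y)=(v,y)$ would then be stronger than $(w'(S-z),z)$, a contradiction. So the witness of $\pi S$ is $z$, and (a) follows.

For (b), suppose $v=x$, so that $w'(S)\in Y$ by (a). If $z\notin Y$, then $w'(S-z)\in Y$, and the inductive hypothesis gives $w'(S)=w'(S-z)=w'(S\cap Y)$. If $z\in Y$, the inductive hypothesis gives $w'(S-y)=w'((S\cap Y)-y)$ for all $y\in S\cap Y$. Hence $z$ is also the witness of $S\cap Y$, and the two winners agree.
\end{proof}

\section{Tied Margins}

With few voters, tied margins are unavoidable. Under \emph{parallel-universe tiebreaking} (SSV-PUT), an alternative wins a profile if it is the SSV winner of some linearization of the profile's matrix. Split Cycle is applied to the matrix itself, and an edge tied for weakest in a cycle is not a defeat.

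\citet{HMNPW} show that SSV-PUT refines Split Cycle exactly up to 6 alternatives. Here is the corresponding result for voters.

\begin{theorem}\label{thm:voters}
The SSV-PUT winners are SC winners in every profile with $N$ voters if and only if $N\leq 3$. For every $N\geq4$, some SSV-PUT winner of an $N$-voter profile loses by $N-1$ votes to $1$ to an alternative that has no loss by a margin greater than $1$, and no loss at all if $N$ is even.
\end{theorem}

\begin{proof}
For $N\geq4$, Proposition~\ref{prop:winner} shows that $h_1$ is an SSV-PUT winner of $\PP_N$. By Fact~\ref{fact:margins}, $d$ beats $h_1$ by the margin $N-2$, and every loss of $d$ has margin at most $\delta<N-2$. So $d$ defeats $h_1$.

Now let $N\leq3$. Let $a$ be the SSV winner of some linearization, and suppose $b$ beats $a$ in the profile. If all voters preferred $b$ to $a$, then Corollary~\ref{cor:walk}(ii) would give a cycle of unanimous edges, which is impossible. So $N=3$ and the margin is $1$. There are no zero margins, and no edge is weaker than $b\to a$. It therefore suffices to find any path from $a$ to $b$.

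This is the Smith criterion \citep{HPb}, and we recall the argument. Let $D$ be the set of alternatives reachable from $a$. Every alternative outside $D$ beats every member of $D$. We claim by induction that $w(S)\notin D$ whenever $S\not\subseteq D$, and we may assume that $S$ meets $D$. For $z\in S\cap D$, the pair $(w(S-z),z)$ is an edge by the inductive hypothesis. A winner in $D$ could arise only by deleting the sole member of $S\setminus D$, and that pair is a reversed edge. This proves the claim. Since $w(X)=a\in D$, we conclude that $D=X$, so $b\in D$.
\end{proof}

\begin{thebibliography}{10}

\bibitem[Debord(1987)]{Debord}
Debord, B. 1987. Caract\'erisation des matrices des pr\'ef\'erences nettes et m\'ethodes d'agr\'egation associ\'ees. \emph{Math\'ematiques et sciences humaines}, 97: 5--17.

\bibitem[Dickey et~al.(2026)]{DPT}
Dickey, E.; Psomas, A.; and Terzoglou, A. 2026. Stable Voting is PSPACE-Complete. arXiv:2607.14366.

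\bibitem[D\"oring et~al.(2025)]{River}
D\"oring, M.; Brill, M.; and Heitzig, J. 2025. The River Method. arXiv:2504.14195.

\bibitem[Holliday et~al.(2025)]{HMNPW}
Holliday, W.~H.; Moss\'e, M.; Norman, C.; Pacuit, E.; and Wang, C. 2025. Stable Voting and the Splitting of Cycles. arXiv:2512.00616.

\bibitem[Holliday and Pacuit(2023a)]{HPa}
Holliday, W.~H.; and Pacuit, E. 2023a. Split Cycle: a new Condorcet-consistent voting method independent of clones and immune to spoilers. \emph{Public Choice}, 197: 1--62.

\bibitem[Holliday and Pacuit(2023b)]{HPb}
Holliday, W.~H.; and Pacuit, E. 2023b. Stable Voting. \emph{Constitutional Political Economy}, 34: 421--433. Extended version: arXiv:2108.00542.

\bibitem[Laffond et~al.(1996)]{LLL}
Laffond, G.; Lain\'e, J.; and Laslier, J.-F. 1996. Composition-consistent tournament solutions and social choice functions. \emph{Social Choice and Welfare}, 13: 75--93.

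\bibitem[Saari(1994)]{Saari}
Saari, D.~G. 1994. \emph{Geometry of Voting}. Berlin: Springer.

\bibitem[Schulze(2011)]{Schulze}
Schulze, M. 2011. A new monotonic, clone-independent, reversal symmetric, and Condorcet-consistent single-winner election method. \emph{Social Choice and Welfare}, 36: 267--303.

\bibitem[Tideman(1987)]{Tideman}
Tideman, T.~N. 1987. Independence of clones as a criterion for voting rules. \emph{Social Choice and Welfare}, 4: 185--206.

\end{thebibliography}

\end{document}
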